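\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem*{maincopy}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{Ques}[equation]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cayd}{\operatorname{\overrightarrow{\mathsf{Cay}}}}
\newcommand{\Case}[2]{\medskip\noindent\textbf{Case #1.} \emph{#2}\ }

\begin{document}

\title{Hamiltonian cycles in circulant digraphs of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

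\begin{abstract}
We prove that a connected circulant digraph has a hamiltonian cycle if its order is odd and its outdegree is at least three. (This answers a question that S.\,C.\,Locke and D.\,Witte published in 1999.) Together with Rankin's theorem on outdegree two, this determines exactly which circulant digraphs of odd order are hamiltonian. The corresponding problem for even order remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A connected circulant digraph always has a hamiltonian path, but it need not have a hamiltonian cycle. A small example is $\cayd(\Z_{15};3,5)$. (See Definition~\ref{CayDefn} for the notation. Our circulant digraphs have no loops or multiple arcs.) R.\,A.\,Rankin settled the case of outdegree two in 1948. In 1999, S.\,C.\,Locke and D.\,Witte \cite{LW} constructed infinitely many non-hamiltonian examples of outdegree three, all of even order, and asked whether there is an example with an odd number of vertices. We show that there is not:

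\begin{maincopy}
Every connected circulant digraph of odd order and outdegree at least three has a hamiltonian cycle.
\end{maincopy}

Combining this with Rankin's criterion (Theorem~\ref{Rankin}) gives a complete classification for odd order:

\begin{cor}
Let $n\ge 3$ be odd, and let $S\subseteq\Z_n\smallsetminus\{0\}$. Then $\cayd(\Z_n;S)$ has a hamiltonian cycle if and only if $S$ generates $\Z_n$ and either
\begin{enumerate}
\item $|S|\neq 2$, or
\item $S=\{a,b\}$, and $s+t=\gcd(sa+tb,n)=\gcd(a-b,n)$ for some integers $s,t\ge0$.
\end{enumerate}
In particular, hamiltonicity of these digraphs can be decided in time polynomial in~$n$.
\end{cor}

The proof has a parallel in the work of I.\,Darijani, B.\,Miraftab, and D.\,W.\,Morris \cite[\S4]{DMM} on arc-disjoint hamiltonian paths. They first decide \emph{how many} arcs of each type to use, guided by the primitive lattice points in a triangle of Curran and Witte~\cite{CW}, as we do in one case (Proposition~\ref{generic}). They then rearrange the arcs of a spanning subdigraph without changing these numbers. With two generators, the numbers determine whether the result is connected. With three generators they do not, so we need tools that find a connected rearrangement. We give two: an explicit one (Lemma~\ref{comb}), and one that uses characters and a determinant (Lemma~\ref{lift}). No computer calculations are involved.

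The argument needs the order to be odd, so it does not settle the other half of the question in~\cite{LW}, which asks for a non-hamiltonian example of outdegree at least four. It shows only that such an example must have even order. Much of the argument applies to noncyclic groups, which suggests the following.

\begin{Ques}
Is every connected Cayley digraph of outdegree at least three on an abelian group of odd order hamiltonian?
\end{Ques}

Section~\ref{review} describes earlier work. Section~\ref{prelim} fixes notation and develops the two tools. Digraphs with three generators are treated in Section~\ref{multiple} if one generator is a multiple of another, and in Section~\ref{nomultiple} otherwise. Section~\ref{more} deals with larger generating sets and completes the proof.

\section{A short review of earlier work}\label{review}

The proof of Theorem~\ref{main} does not depend on anything in this section. For outdegree two, there is an arithmetic criterion:

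\begin{thm}[Rankin {\cite[Thm.~4]{Rankin}}, as stated in {\cite[\S1]{LW}}]\label{Rankin}
A connected circulant digraph $\cayd(\Z_n;a,b)$ of outdegree two is hamiltonian if and only if there are integers $s,t\ge0$ with $s+t=\gcd(sa+tb,n)=\gcd(a-b,n)$.\qed
\end{thm}

For larger outdegree, Curran and Witte \cite[Thm.~9.1]{CW} proved that a Cartesian product of three or more nontrivial directed cycles is hamiltonian. They also made a conjecture for abelian groups, whose cyclic case is the following. For odd~$n$, it is a special case of Theorem~\ref{main}.

\begin{conj}[Curran-Witte {\cite[p.~74]{CW}}]
If $S$ is a minimal generating set of $\Z_n$ and $|S|\ge3$, then $\cayd(\Z_n;S)$ is hamiltonian.
\end{conj}

Redundant generating sets are where the known counterexamples occur:

\begin{thm}[Locke-Witte \cite{LW}]
The digraph $\cayd(\Z_{12k};6k,6k+2,6k+3)$ is not hamiltonian for any $k\ge1$. There are also infinitely many connected, non-hamiltonian digraphs $\cayd(\Z_{2k};a,b,b+k)$ of outdegree three.\qed
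\end{thm}

Locke and Witte determined exactly which digraphs of the second form are hamiltonian, and reported that a computer search found no further types of examples of outdegree three with at most $95$ vertices. Morris, Morris, and Webb \cite{MMW} classified the hamiltonian digraphs of the form $\cayd(\Z_n;2,3,c)$.

The lattice points of \cite{CW} have recently been used for two other problems. Park \cite{Park} proved the conjecture of \cite{DMM} on arc-disjoint hamiltonian paths in $2$-generated abelian Cayley digraphs. Chen, Ou, Qin, Xia, and Yuan \cite{Chen} use the same points, viewed as reduced fractions, in their proof that connected Cayley digraphs on generalized dihedral groups are hamiltonian.

\section{Preliminaries on cycle covers}\label{prelim}

\begin{notation}
From now on, $G$ is a finite abelian group of odd order, and $S$ is a generating set of~$G$ with $0\notin S$. The group is assumed to be cyclic only where this is stated.
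\end{notation}

\begin{definition}\label{CayDefn}
The \emph{Cayley digraph} $\cayd(G;S)$ has vertex set~$G$, and an arc labelled~$s$ from $v$ to $v+s$ for all $v\in G$ and $s\in S$. It is \emph{circulant} if $G$ is cyclic. For a subgroup~$K$, the arcs of $\cayd(G/K;S)$ are also labelled by the elements of~$S$.
\end{definition}

\subsection{Switches}

\begin{definition}
\leavevmode
\begin{enumerate}
\item A \emph{cycle cover} is a permutation $\pi$ of~$G$ with $\pi(v)-v\in S$ for all~$v$. The vertex $v$ \emph{travels by} $\pi(v)-v$.
\item Let $a,b,c\in S$ be distinct, and let $o\in G$. The set $\{o+a,o+b,o+c\}$ is a \emph{switch} of~$\pi$ if these vertices travel by $b,c,a$, respectively, or by $c,a,b$, respectively. To \emph{flip} the switch is to replace one of these two possibilities with the other.
\end{enumerate}
\end{definition}

The three arcs of a switch have the same set of heads in both possibilities. So flipping yields a cycle cover $\pi\rho$, where $\rho$ is a $3$-cycle on the switch. It does not change the number of arcs with any given label. Also note that, since $|G|$ is odd, a cycle cover is an even permutation if and only if it has an odd number of cycles.

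The following facts are immediate, and were used in the same way in \cite[Lems.~2.2 and~4.5]{LW}.

\begin{lem}\label{three}
Let $\pi$ be a permutation, and let $\rho$ be a $3$-cycle on $\{u,v,w\}$.
\begin{enumerate}
\item If $u,v,w$ are on three different cycles of~$\pi$, then $\pi\rho$ joins these cycles into one.
\item If $u$ and $v$ are on one cycle and $w$ is on another, then $\pi\rho$ replaces these with two cycles, of which one contains $\pi(u)$ and the other contains $\pi(v)$.
\item If $u,v,w$ are on one cycle, then deleting their out-arcs cuts it into three paths, and one of $\pi\rho^{\pm1}$ closes each of these paths into a cycle.\qed
\end{enumerate}
\end{lem}

\begin{definition}
Fix $c\in S$. The \emph{$c$-pattern} of a cycle cover $\pi$ is the permutation $\sigma(v)=\pi(v)-c$.
\begin{enumerate}
\item A vertex is \emph{idle} if it is fixed by~$\sigma$, that is, if it travels by~$c$.
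\item Let $s,s',c\in S$ be distinct. A vertex $x$ is an \emph{$(s,s')$-corner} if $\sigma^{-1}(x)$ travels by~$s$ and $x$ travels by~$s'$. Its \emph{twin} is $y=x+s'-s$. The corner is \emph{free} if its twin is idle, and then $\{\sigma^{-1}(x),x,y\}$ is a switch.
\end{enumerate}
\end{definition}

We often define $\pi$ by giving~$\sigma$. Translation by~$c$ has odd order, so $\pi$ is even if and only if $\sigma$ is even.

\begin{lem}\label{comb}
Let $\pi$ be an even cycle cover, and let $x_i=x_0+ic$ and $y_i=y_0+ic$. Assume that $x_0,\dots,x_{q-1}$ are free $(s,s')$-corners with twins $y_0,\dots,y_{q-1}$, and that their switches are pairwise disjoint. If every cycle of~$\pi$ contains one of $y_0,x_0,x_1,\dots,x_q$, then $\cayd(G;S)$ is hamiltonian.
\end{lem}

\begin{proof}
Let $z_i=\sigma^{-1}(x_i)$ and $e_i=\pi(x_i)$. Flipping the $i$th switch replaces
\[ z_i\to x_{i+1},\quad x_i\to e_i,\quad y_i\to y_{i+1}
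\qquad\text{with}\qquad
z_i\to y_{i+1},\quad x_i\to x_{i+1},\quad y_i\to e_i. \]
Suppose we flip the switches $j,j+1,\dots,k-1$. For $j<i<k$, the path $z_{i-1}\to x_i\to e_i$ becomes $z_{i-1}\to y_i\to e_i$. The only other change is that the paths
\[ y_j\to\dots\to y_k,\qquad x_j\to e_j,\qquad z_{k-1}\to x_k \]
are replaced with
\[ y_j\to e_j,\qquad x_j\to\dots\to x_k,\qquad z_{k-1}\to y_k. \]
Hence, if $y_j,x_j,x_k$ are on three different cycles, then these cycles are joined into one, and the other cycles remain separate.

The vertices $y_0,\dots,y_q$ are all on one cycle of~$\pi$, and the number of other cycles is even. Choose one vertex $x_i$ on each of the other cycles, and list the chosen subscripts as $j_1<k_1<j_2<k_2<\cdots$. Applying the preceding paragraph to each pair $(j_r,k_r)$ in turn joins all of the cycles.
\end{proof}

\subsection{Route systems}

To apply Lemma~\ref{comb}, we need every cycle to pass by a given row of corners. One way to arrange this is to make all of the cycles follow nearly the same closed walk in $G/\langle c\rangle$.

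\begin{definition}\label{RouteDefn}
Let $K$ be a subgroup of~$G$. A \emph{route system} of length~$L$ for $G/K$ is a list of words of length~$L$ in the alphabet~$S$, such that:
\begin{enumerate}
\item the words are rearrangements of each other, and the sum of their letters is in~$K$,
\item every coset of~$K$ contains the sum of some prefix of length less than~$L$, and
\item any two prefixes of length less than~$L$ whose sums are in the same coset of~$K$ are rearrangements of each other.
\end{enumerate}
Two words \emph{agree at time~$t$} if their prefixes of length~$t$ are rearrangements of each other.
\end{definition}

\begin{lem}\label{routes}
Let $c\in S$, and let $W_0,W_1,W_2$ be a route system of odd length~$L$ for $G/\langle c\rangle$ that does not use the letter~$c$. \textup(We allow $W_2=W_0$.\textup) Assume that $W_0$ has a prefix $Wss'$ of length $t+1$, with $s\ne s'$, such that
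\begin{itemize}
\item some prefix of $W_1$ is a rearrangement of $Ws'$, and
\item $W_2$ agrees with $W_0$ at times $t-1$, $t$, and $t+1$.
\end{itemize}
Then $\cayd(G;S)$ is hamiltonian.
\end{lem}

\begin{proof}
Let $m\ge3$ be the order of~$c$. Assign the word $W_1$ to $0\in\Z_m$, the word $W_2$ to $1\in\Z_m$, and the word $W_0$ to all other elements of~$\Z_m$. If $s_1\cdots s_L$ is the word assigned to~$h$, let
\[ v(h,r)=hc+(s_1-c)+\dots+(s_r-c). \]
By (3) of Definition~\ref{RouteDefn}, the vertices $v(h,r)$ with $0\le r<L$ are distinct. By~(1), there is some $\nu\in\Z_m$ with $v(h,L)=v(h+\nu,0)$ for all~$h$. So we may define a $c$-pattern by $\sigma(v(h,r))=v(h,r+1)$, with all other vertices idle. The length of each nontrivial cycle of~$\sigma$ is $L$ times the order of~$\nu$, which is odd. So $\pi$ is even.

By (2) and~(3), every coset of $\langle c\rangle$ contains some $v(h,r)$ with $0\le r<L$, and the coset determines~$r$. Call $r$ the time of the coset. A cycle of~$\pi$ cannot stay inside a coset, and it passes from a coset of time~$r$ to a coset of time $r+1$ (modulo~$L$). Hence every cycle meets a coset of time~$t$. There are exactly two such cosets, namely those containing $x_0=v(1,t)$ and $y_0=v(0,t)+c$. The vertices $x_0,\dots,x_{m-2}$ are $(s,s')$-corners. They are free, because $v(0,t)=y_{m-1}$ is the only vertex of its coset that is not idle. The whole of that coset is on the cycle through~$y_0$, so Lemma~\ref{comb} applies with $q=m-1$.
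\end{proof}

\subsection{Lifting from a quotient}

Our second tool replaces each switch with a rotation through an arbitrary angle. It is related to Lov\'asz's algebraic approach to matroid parity \cite{Lovasz}, and to the Pfaffian tree theorem of Masbaum and Vaintrob \cite{MV}, but the proof below uses neither.

\begin{notation}
Identify each permutation of~$G$ with its permutation matrix on $\mathbb C^G$, and let $\omega$ be a primitive cube root of unity. For a $3$-cycle $\rho$ and $|\lambda|=1$, let $\rho[\lambda]$ be the operator that acts as $1,\lambda,\lambda^{-1}$ on the eigenspaces of~$\rho$ with eigenvalues $1,\omega,\omega^{-1}$, respectively. This is a real orthogonal matrix of determinant~$1$ that fixes the constant functions. We have $\rho[1]=I$ and $\rho[\omega^{\pm1}]=\rho^{\pm1}$.
\end{notation}

\begin{lem}\label{det}
Let $\pi$ be an even cycle cover, and let $\rho_1,\dots,\rho_r$ be $3$-cycles on pairwise disjoint switches of~$\pi$. Let $D(\lambda_1,\dots,\lambda_r)$ be the determinant of
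\[ I-\pi\,\rho_1[\lambda_1]\cdots\rho_r[\lambda_r] \]
on the space $E$ of functions with sum zero. If $D$ is nonzero for some $\lambda_1,\dots,\lambda_r$ on the unit circle, then flipping some of the switches yields a hamiltonian cycle.
\end{lem}

\begin{proof}
Fix all of the variables except~$\lambda_i$. The $\omega^{\pm1}$-eigenspaces of $\rho_i$ are one-dimensional, so $\lambda_iD$ is a polynomial in~$\lambda_i$ of degree at most~$2$.

Every root of this polynomial on the unit circle is a multiple root. Indeed, $\dim E=|G|-1$ is even, and the fixed space of a real orthogonal transformation of determinant~$1$ on an even-dimensional space has even dimension. So, at a root, the matrix defining~$D$ has corank at least~$2$, and the derivative of its determinant vanishes.

Therefore the polynomial either is zero or has at most one root on the unit circle. So we can keep $D$ nonzero while replacing $\lambda_i$ with either $1$ or the value $\omega^{\pm1}$ that represents flipping the $i$th switch. After doing this for every~$i$, we have a cycle cover that fixes no nonzero element of~$E$. Such a permutation has only one cycle.
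\end{proof}

\begin{definition}
Let $\varepsilon\in G$, and let $C$ be a hamiltonian cycle in $\cayd(G/\langle\varepsilon\rangle;S)$. Its \emph{lift} is the cycle cover of~$G$ in which each vertex travels by the same label as its image in~$C$.
\begin{enumerate}
\item A switch of~$C$ is \emph{short} if two of its arcs $e,e'$ are the first and last arcs of a subpath $ePe'$ of~$C$ with the following property: when the switch is lifted to~$G$, the lift of~$P$ that starts at the head of~$e$ ends at $\varepsilon+(\text{the tail of } e')$. We call $ePe'$ the \emph{span}, and the remaining arc of the switch its \emph{third arc}.
\item Two short switches \emph{cross} if $C$ traverses, in this cyclic order and with no arc in common, the span of the first, the span of the second, the third arc of the first, and the third arc of the second.
\end{enumerate}
\end{definition}

\begin{example}\label{short}
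\leavevmode
\begin{enumerate}
\item Let $\varepsilon=a+b-c$. A subpath with labels $ab$ starting at~$v$ is the span of a short switch if $v+a-b$ travels by~$c$. Indeed, if $v=o+b$, then the first arc ends at $(o+c)+\varepsilon$.
\item Let $\varepsilon=a+b+c$ and $\{s,s'\}=\{a,b\}$. A subpath with labels $ss'ss'$ starting at~$v$ is the span of a short switch if $v+s'-c$ travels by~$c$. Indeed, if $v=o+c$, then the first three arcs lead to $(o+s)+\varepsilon$.
\end{enumerate}
\end{example}

The classical Factor Group Lemma (see \cite{WG}) lifts a hamiltonian cycle if its voltage generates the kernel. The next result makes no assumption on the voltage.

\begin{lem}\label{lift}
If $\cayd(G/\langle\varepsilon\rangle;S)$ has a hamiltonian cycle with two short switches that cross, then $\cayd(G;S)$ is hamiltonian.
\end{lem}

\begin{proof}
Let $K=\langle\varepsilon\rangle$, and let $\pi$ be the lift of the cycle~$C$. Suppose a permutation $\psi$ of~$G$ commutes with translation by~$K$. If $v+K$ is on a cycle of length~$L$ of the induced permutation of $G/K$, then $\psi^L(v)-v\in K$ is the \emph{voltage} of that cycle. The sum of the voltages of all cycles is the sum of $\psi(v)-v$ over any set of coset representatives. Let $V$ be the voltage of~$C$. Then $\pi$ has $|K:\langle V\rangle|$ cycles, so $\pi$ is even.

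The two switches have $2|K|$ lifts, which are pairwise disjoint. On each lift, choose the $3$-cycle whose image in $G/K$ closes up all three paths, as in Lemma~\ref{three}(3). Let $\rho$ be the product of these $3$-cycles. Deleting the six arcs of the two switches from~$C$ leaves the interiors $P_1,P_2$ of the spans, and four other paths $A_1,A_2,A_3,A_4$, listed in cyclic order with $A_1$ between the spans. On $G/K$, the permutation $\pi\rho$ closes up $P_1$ and~$P_2$, and joins the other paths into the single cycle $A_1A_4A_3A_2$. The first two cycles have voltage~$\varepsilon$, because the switches are short. The sum of the voltages is still~$V$, since $\rho$ permutes a set of coset representatives. So the third cycle has voltage $V-2\varepsilon$.

Now give all $2|K|$ variables in Lemma~\ref{det} the same value~$\lambda$. The resulting operator commutes with translation by~$K$. So $D=\prod_\chi D_\chi(\lambda)$, where $\chi$ ranges over the characters of~$K$, and $D_\chi$ is the determinant on
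\[ E_\chi=\{\,f\in E \mid f(v+\kappa)=\chi(\kappa)f(v)\text{ for all } v\in G,\ \kappa\in K\,\}. \]
Each $D_\chi$ is a Laurent polynomial, so it suffices to show that none of them is identically zero.

For the trivial character, $D_\chi(1)\ne0$ because $C$ is a hamiltonian cycle. Assume $\chi$ is nontrivial, so $\chi(\varepsilon)\neq1$. If $\psi$ fixes a nonzero element of~$E_\chi$, then one of its voltages is in the kernel of~$\chi$. Hence $D_\chi(1)=0$ implies $\chi(V)=1$, and $D_\chi(\omega)=0$ implies $\chi(V-2\varepsilon)=1$. These cannot both hold, because $|K|$ is odd.
\end{proof}

\section{Three generators, one of which is a multiple of another}\label{multiple}

\begin{notation}
In this section, $S=\{a,b,c\}$ has three elements, and $a\in\langle c\rangle\ne G$.
\begin{enumerate}
\item Let $m=|\langle c\rangle|$ and $g=|G:\langle c\rangle|$. Both are odd and at least~$3$. For $1\le i\le g$, \emph{layer~$i$} is the coset $(i-1)b+\langle c\rangle$.
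\item Write $a-c=uc$ and $g(b-c)=\tau c$. Note that $u\not\equiv0,-1\pmod m$.
\item Write $u\equiv\eta k\pmod m$, with $\eta=\pm1$ and $0<k<m/2$. Let $d=m-k$ and $e=d-k$, so $e$ is odd and positive.
\item Define $\nu$ by $0\le\nu<m$ and $\eta\nu+\tau\equiv0\pmod m$.
\end{enumerate}
\end{notation}

We will send a block of consecutive vertices through the layers, and use the generator~$a$ to shift the block until it returns to its original position. (Blocks of parallel paths are also used in \cite[\S4]{MMW}.)

\begin{construction}\label{blocks}
Choose one row of the following table. In each row, $ju\equiv\theta w\pmod m$.
\[ \begin{array}{c|cccc|c}
\text{type}& j& w&\theta& R&\Sigma \bmod m\\ \hline
\text{I}&1&k&\eta&d&\nu\\
\text{II}&1&d&-\eta&k&-\nu\\
\text{III}&2&e&-\eta&k&-\nu
\end{array} \]
Choose integers $\ell_1,\dots,\ell_g\in[0,R]$ whose sum $\Sigma$ has the residue in the last column. For $z\in\Z_m$, let
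\[ [i,z]=(i-1)(b-c)+\theta(\ell_1+\dots+\ell_{i-1}+z)\,c. \]
The condition on $\Sigma$ says that $[g+1,z]=[1,z]$. Define a $c$-pattern $\sigma$ as follows.
\begin{itemize}
\item For $0\le z<\ell_i$, it leads from $[i,z]$ to $[i,z+w]$ by $j$ steps of $a-c$. If $j=2$, the intermediate vertex is $[i,d+z]$.
\item For $\ell_i\le z<\ell_i+w$, it sends $[i,z]$ to $[i,z]+(b-c)=[i+1,z-\ell_i]$. These $w$ vertices are the \emph{exits} of layer~$i$.
\item All other vertices are idle.
\end{itemize}
The inequality $\ell_i\le R$ ensures that the vertices listed are distinct. The cycle cover $\pi$ is obtained by applying $\sigma$ and then adding $\theta$ to the second coordinate.
\end{construction}

\begin{lem}\label{basic}
In Construction~\ref{blocks}:
\begin{enumerate}
\item $\pi$ is even if $j=2$ or $w\Sigma$ is even.
\item If a cycle of $\pi$ is contained in layer~$i$, then $\theta=1$ and $\ell_i\equiv1\pmod{w+j}$. If, in addition, $j=1$, then this cycle contains $[i,z]$ for $\ell_i+w\le z\le m$.
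\end{enumerate}
\end{lem}

\begin{proof}
(1) A path of~$\sigma$ that enters layer~$i$ at coordinate $z\in[0,w)$ enters the next layer at the residue of $z-\ell_i$ modulo~$w$. So $\sigma$ has $\gcd(w,\Sigma)$ nontrivial cycles, of total length $gw+j\Sigma$. These two numbers have the same parity under either hypothesis. (Recall that $w$ is odd if $j=2$.)

(2) Write $\ell$ for $\ell_i$, and $z$ for $[i,z]$. We may assume $\ell>0$, since otherwise every vertex of the layer leads to an exit by $c$-arcs.

\Case{I}{Assume $\theta=-1$.}
The idle vertices just above $\ell+w-1$ lead by $c$-arcs to this vertex, which is an exit. If $j=2$, the remaining idle vertices form a path that starts at~$-1$, and this vertex is entered from the previous layer. So a cycle in the layer has only $a$-arcs. However, $j$ consecutive $a$-arcs starting in $[0,\ell)$ change the coordinate by the integer $w-j$. This is nonzero, because $u\not\equiv-1$ if $j=1$, and $w$ is odd if $j=2$. So there is no such cycle.

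\Case{II}{Assume $\theta=1$ and $j=1$.}
The $a$-arcs are $z\to z+w+1$ for $0\le z<\ell$, and $c$-arcs lead from $\ell+w$ to $m\equiv0$. A cycle in the layer must therefore pass through~$0$ and follow $a$-arcs to $\ell+w$. So $\ell+w\equiv0\pmod{w+1}$.

\Case{III}{Assume $\theta=1$ and $j=2$.}
The $a$-arcs are $z\to d+z+1$ and $d+z\to z+w+1$ for $0\le z<\ell$. The $c$-arcs lead from $\ell+w$ to~$d$, and from $d+\ell$ to~$0$. Two consecutive $a$-arcs add $w+2$, so a cycle in the layer passes through $0$ or~$d$. Work modulo $w+2$. From~$0$, the $a$-arcs can lead to $d+\ell$ only if $\ell\equiv1$, and to $\ell+w$ only if $\ell\equiv2$. From~$d$, they can lead to $\ell+w$ only if $\ell\equiv1$, and to $d+\ell$ only if $\ell\equiv0$. Since $2\not\equiv0$, a cycle requires $\ell\equiv1$.
\end{proof}

\begin{lem}\label{full}
In Construction~\ref{blocks}, assume that $\pi$ is even, $\ell_1\ge w$, and $\ell_2\le R-w$. Also assume $\ell_i\not\equiv1\pmod{w+j}$ for all $i\ge3$, and for $i=1,2$ if $j=2$. Then $\cayd(G;S)$ is hamiltonian.
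\end{lem}

\begin{proof}
Since $\ell_1\ge w$, all exits of layer~$1$ are $(a,b)$-corners. Their twins are the vertices $[2,z-w]$ if $j=1$, and $[2,z+k]$ if $j=2$, where $0\le z<w$. These are idle, because $\ell_2\le R-w$. So the exits can be taken as $x_0,\dots,x_{w-1}$ in Lemma~\ref{comb}.

A cycle that is not contained in a layer passes through an exit of layer~$1$. By Lemma~\ref{basic}(2), any other cycle has $j=\theta=1$, and contains either $[1,\ell_1+w]=x_w$ or $[2,m-w]=y_0$. So Lemma~\ref{comb} applies.
\end{proof}

When there are only three layers, we also need to allow a short shift.

\begin{lem}\label{single}
Assume $g=3$, and that $\nu$ or $m-\nu$ is an even number~$\ell$ with $2\le\ell<k$. Then $\cayd(G;S)$ is hamiltonian.
\end{lem}

\begin{proof}
Use Construction~\ref{blocks} with $(\ell_1,\ell_2,\ell_3)=(\ell,0,0)$, of type~I if $\ell=\nu$, and of type~II otherwise. Note that $\ell<w$ and $\ell<R$. By Lemma~\ref{basic}, the cover $\pi$ is even, and every cycle contains one of the exits $E_f=[1,\ell+f]$, where $0\le f<w$. Let $E_{F(f)}$ be the first of these exits that follows~$E_f$ on its cycle.

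The exits $E_f$ with $f\ge w-\ell$ are $(a,b)$-corners, and their twins $[2,-\ell],\dots,[2,-1]$ are idle. Take these corners as $x_0,\dots,x_{\ell-1}$ in Lemma~\ref{comb}. We may assume that some cycle~$B$ contains none of $y_0,x_0,\dots,x_\ell$.

\Case{I}{Assume $\theta=1$.}
Here $x_i=[1,w+i]$. If $E_f$ is on~$B$, then $f<w-\ell$, so $B$ continues
\[ E_f\to[2,f+1]\to[3,f+2]\to[1,f+3]. \]
If $f+3<\ell$, the next vertex is $x_{f+4}$, contrary to the choice of~$B$. So $F(f)=f+3-\ell$ for every exit $E_f$ on~$B$. This is impossible, because $\ell\neq3$.

\Case{II}{Assume $\theta=-1$.}
Here $x_\ell=E_{w-\ell-1}$ and $y_0=[2,-1]=\pi(E_0)$. So every exit $E_f$ on~$B$ satisfies $1\le f\le w-\ell-2$. In particular, $w\ge t$, where $t=\ell+3$. Following the arcs, we find
\[ F(f)=\begin{cases}
w-t+f&\text{if } f\in\{0,1\},\\
w-1&\text{if } f=2,\\
w-t+f-1&\text{if } 3\le f<t,\\
f-t&\text{if } f\ge t.
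\end{cases} \]
(For $f=0,1,2$, the path goes through the idle vertices of layer $2,3,1$, respectively. For $3\le f<t$, it uses the $a$-arc out of $[1,f-3]$.) If $2\le f<t$, then $F(f)\ge w-\ell-1$. So the exits on~$B$ must have subscripts $w-t+1,w-2t+1,\dots,1$, which implies that $t$ divides~$w$.

The formula for~$F$ now shows that $\pi$ has exactly three cycles $A_0$, $A_1$, and~$A$. They contain the exits with $f\equiv0\pmod t$, the exits with $f\equiv1\pmod t$, and all other exits, respectively. The idle vertices of layer~$2$ are on~$A_0$, and those of layer~$3$ are on~$A_1$. Since $t\ge5$, the cycle $A$ contains $E_3$ and~$E_4$, so it contains the arcs
\[ [3,1]\to[1,0]\qquad\text{and}\qquad[1,1]\to[1,w]. \]
The free corners $[1,1]$ and $[1,w]$ provide the disjoint switches
\[ \{[3,1],[1,1],[3,w+1]\}\qquad\text{and}\qquad\{[1,0],[1,w],[2,-\ell]\}. \]
By Lemma~\ref{three}(2), flipping the first puts the vertices of the second on three different cycles. Flipping the second then yields a hamiltonian cycle.
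\end{proof}

\begin{prop}\label{loop}
If $S=\{a,b,c\}$ has three elements and $a\in\langle c\rangle\neq G$, then $\cayd(G;S)$ is hamiltonian.
\end{prop}

\begin{proof}
If $\nu=0$, then $g(b-c)=0$, so $(c^{m-1}b)^g$ is the list of labels of a hamiltonian cycle. Assume $\nu>0$. We claim that each of the following conditions is sufficient:
\begin{enumerate}
\item[(A)] there is some $\Sigma\equiv\nu\pmod m$, such that $k\Sigma$ is even and
\[ k\le\Sigma\le\begin{cases}m+2e-1&\text{if } g=3,\\ 2m+3e-3&\text{if } g\ge5;\end{cases} \]
\item[(B)] $k\ge e+2$ and $e\le\nu\le d$.
\end{enumerate}

For (A), apply Lemma~\ref{full} with type~I. The sum $\ell_1+\ell_2$ can be any integer in $[k,2d-k]$. To obtain a sum $\Sigma$ with $2d-k<\Sigma<3d-k$, take $\ell_3$ to be one of $\Sigma-2d+k$ and $\Sigma-2d+k+1$ that is not congruent to~$1$ modulo $k+1$. So the first three layers provide every sum in $[k,3d-k-1]$. This interval has more than $d$ elements, and $3d-k-1=m+2e-1$. If $g\ge5$, let each of $\ell_4,\ell_5$ be either $0$ or a permitted element of $\{d-1,d\}$. This extends the range to at least $5d-k-3=2m+3e-3$. All remaining $\ell_i$ are~$0$.

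For (B), apply Lemma~\ref{full} with type~III and $\Sigma=m-\nu\in[k,2k]$. Choose $\ell_2\in\{0,2\}$ so that $k\le\Sigma-\ell_2\le 2k-2$. Take $\ell_1\in\{k-2,k-1,k\}$ and $\ell_3=\Sigma-\ell_1-\ell_2$, and let the remaining $\ell_i$ be~$0$. Since $e+2\ge3$, at most two of the three choices make $\ell_1$ or $\ell_3$ congruent to~$1$ modulo $e+2$. This proves the claim.

Note that (B) holds whenever $2e\le\nu<k$. We now check that every case is covered.

\Case{I}{Assume $k$ is even.}
If $\nu\ge k$, use (A) with $\Sigma=\nu$. If $\nu<2e$, use (A) with $\Sigma=\nu+m$. Otherwise, (B) holds.

\Case{II}{Assume $k$ and $\nu$ are odd.}
Then $d$ is even. If $\nu<2e$, use (A) with $\Sigma=\nu+m$. If $2e<\nu<d$, then $k=d-e\ge e+2$, so (B) holds. If $\nu>d$, use Lemma~\ref{single} with $\ell=m-\nu$ when $g=3$, and use (A) with $\Sigma=\nu+m$ when $g\ge5$.

\Case{III}{Assume $k$ is odd and $\nu$ is even.}
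If $\nu>k$, use (A) with $\Sigma=\nu$. So assume $\nu<k$. If $g=3$, Lemma~\ref{single} applies. If $g\ge5$ and $\nu\le2e-2$, use (A) with $\Sigma=\nu+2m$. Otherwise, (B) holds.
\end{proof}

\section{Three generators, none of which is a multiple of another}\label{nomultiple}

\begin{notation}
In this section, $S=\{a,b,c\}$ has three elements. Let
\[ I^\pm(c)=|G:\langle c,a\pm b\rangle|, \]
and define $I^\pm(a)$ and $I^\pm(b)$ symmetrically. Thus $I^-(c)$ is the index of the arc-forcing subgroup $\langle a-b\rangle$ in $G/\langle c\rangle$.
\end{notation}

\subsection{A long cycle from a primitive lattice point}

Up to a change of coordinates, the pair $(L,y)$ in the next lemma is a primitive lattice point in the Curran-Witte triangle of $\cayd(\Z_g;x,x+1)$.

\begin{lem}\label{lattice}
Assume $g$ is odd, $0<x<g-1$, and $\gcd(2x+1,g)=1$. Then there are relatively prime integers $y$ and~$L$, such that $L$ is odd, $g/2<L<g$, and $x<yg/L<x+1$.
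\end{lem}

\begin{proof}
Let $r=2x+1$. The last condition is equivalent to $|2gy-rL|<L$. Since $\gcd(r,2g)=1$, there are integers $p,q$ with $0<q<g$ and $rq-2gp=\pm1$. Then $q$ is odd, and $q\ge3$ because $1<r<2g-1$. If $q>g/2$, take $(y,L)=(p,q)$.

So assume that $\xi=g/q$ is greater than~$2$. It is not an integer, because $\gcd(g,q)=1$. For odd $j>0$, consider
\[ (y,L)=\pm(r-jp,\ 2g-jq),\qquad\text{with } L>0. \]
Then $L$ is odd, $qy-pL=\pm1$, and $|2gy-rL|=j$. So it suffices to choose~$j$ with $g/2<L<g$ and $j<L$.

If there is an odd $j$ with $\xi<j<3\xi/2$, then $g/2<2g-jq<g$ and $j<3g/(2q)\le g/2$, as required. Such a $j$ exists if $2<\xi<3$ (take $j=3$), if $10/3<\xi<5$ (take $j=5$), or if $\xi>4$. In the remaining case, we have $3q+2\le g\le10q/3$, so $q\ge6$ and $g\ge20$. Take $j=9$. Then $L=9q-2g$ satisfies $14\le 7g/10\le L<g$.
\end{proof}

\begin{prop}\label{generic}
If $I^+(c)=I^-(c)=1$ and $a,b\notin\langle c\rangle$, then $\cayd(G;S)$ is hamiltonian.
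\end{prop}

\begin{proof}
Since $I^-(c)=1$, we may identify $G/\langle c\rangle$ with $\Z_g$ so that $b=x$ and $a=x+1$. The other hypotheses say that Lemma~\ref{lattice} applies. Let $f(i)=\lfloor ig/L\rfloor$, and define
\[ A_t=f(ty)\qquad\text{and}\qquad B_t=f(ty+1)-1\qquad\text{for } 0\le t\le L. \]
Both sequences go from $0$ to $yg$, by increments of $x$ and $x+1$. Reading these increments as $b$ and~$a$ yields two words $W_0$ and~$W_1$, which agree at time~$t$ if and only if $A_t=B_t$.

Since $1<g/L<2$, we have $B_t-A_t\in\{0,1\}$, so $\{A_t,B_t\}$ is the set of integers in the interval $[f(ty),f(ty+1))$. Since $\gcd(y,L)=1$, these sets partition $\Z_g$ as $t$ runs from $0$ to $L-1$. Hence $W_0,W_1$ is a route system for $G/\langle c\rangle$.

Because $L<g$, there are times with $B_t=A_t+1$. Consider a maximal interval of such times. The word $W_0$ enters this interval by~$b$ and leaves it by~$a$. So there is some $t$ in the interval for which the prefix of~$W_0$ of length $t+1$ has the form $Wba$. Since $B_t=A_t+1$, the prefix of~$W_1$ of length~$t$ is a rearrangement of~$Wa$. So Lemma~\ref{routes} applies, with $W_2=W_0$.
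\end{proof}

\subsection{Quotients that are triangulated tori}

In the remaining cases, we pass to a quotient in which $a+b=\pm c$, and apply Lemma~\ref{lift}.

\begin{notation}\label{columns}
Assume $G=\Z_n$ and $\varepsilon=a+b\pm c$. Write $G/\langle\varepsilon\rangle=\Z_N$. The index of $\langle c\rangle$ in~$\Z_N$ is $g=I^+(c)$, and we let $M=N/g$. In~$\Z_N$, write $ga=\tau c$, and let $(i,z)=ia+zc$. Thus $z$ is read modulo~$M$, and $(g,z)=(0,z+\tau)$. We call $(i,z)$ the vertex of \emph{height}~$z$ in \emph{column}~$i$.
\end{notation}

\begin{prop}\label{minus}
Assume $G$ is cyclic, $I^-(a)>1$, and either $I^-(b)>1$ or $I^+(c)>1$. Then $\cayd(G;S)$ is hamiltonian.
\end{prop}

\begin{proof}
Let $\varepsilon=a+b-c$, and let $p$ be a prime divisor of $I^-(a)$. Then $p$ divides $N$, $a$, and $b-c$. It does not divide~$c$, since $S$ generates~$G$.

\Case{I}{Assume $g=1$.}
Then $I^-(b)>1$, so neither $a$ nor $b$ generates~$\Z_N$. After applying an automorphism of~$\Z_N$, we have $c=1$, $a=x$, and $b=1-x$, where $2\le x<N$. By interchanging $a$ and~$b$, we may assume $x\le(N+1)/2$. Since $x$ is not a unit, we then have $3\le x\le(N-1)/2$. The word $(ab)^{x-1}a\,c^{N-2x+1}$ describes the hamiltonian cycle
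\[ 0,\ x,\ 1,\ x+1,\ \dots,\ x-1,\ 2x-1,\ 2x,\ \dots,\ N-1,\ 0. \]
By Example~\ref{short}(1), the subpaths $0,x,1$ and $1,x+1,2$ are spans of short switches, whose third arcs start at $2x-1$ and~$2x$. These switches cross, so Lemma~\ref{lift} applies.

\Case{II}{Assume $g\ge3$.}
Here $b=(-1,1)$. Since $p\nmid c$, we have $p\nmid g$, so $p$ divides~$M$. Also $p$ divides~$\tau$, because $ga=\tau c$.

A path that enters a column at height~$z$ can cover that column by the word $c^{M-1}a$, and enter the next column at height $z-1$. Alternatively, for any $\ell\in[0,M-1]$, it can cover two consecutive columns by the word
\[ c^{M-1-\ell}(ab)^\ell a\,c^{M-1-\ell}a, \]
and enter the next column at height $z-2-\ell$. Covering all $g$ columns in this way gives a hamiltonian cycle if the sum of the parameters~$\ell$ is congruent to $\tau-g$ modulo~$M$.

We use a pair of columns with $\ell\ge2$, followed by a single column. If $g\ge5$, a second pair of columns allows us to satisfy the congruence. If $g=3$, let $\ell$ be the residue of $\tau-3$ modulo~$M$. Then $\ell\equiv-3\pmod p$ and $p\nmid6$, so $\ell\geq2$.

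By Example~\ref{short}(1), the first two copies of~$ab$ in the pair are spans of short switches. Their third arcs are the first two arcs of the single column that follows, in the same order. So the switches cross, and Lemma~\ref{lift} applies.
\end{proof}

\begin{prop}\label{plus}
If $G$ is cyclic, and $I^+(a)$, $I^+(b)$, and $I^+(c)$ are all greater than~$1$, then $\cayd(G;S)$ is hamiltonian.
\end{prop}

\begin{proof}
Let $\varepsilon=a+b+c$. The three indices divide~$N$. They are pairwise relatively prime, because a common prime divisor of two of them would divide $a$, $b$, $c$, and~$n$. So we may assume that $g=I^+(c)$ is prime to~$15$. Then $g\ge7$ and $M\ge I^+(a)I^+(b)\ge15$. In this quotient, $b=(-1,-1)$.

We send three disjoint paths through the columns. Suppose they enter a column at heights $z,z+1,z+2$. They can cover this column by the words
\[ a,\qquad a,\qquad c^{M-3}a, \]
and enter the next column at heights $z,\ z+1,\ z-1$. Alternatively, for any $\ell\in[0,M-3]$, they can cover two consecutive columns by the words
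\[ (ab)^\ell aa,\qquad a\,c^{M-3-\ell}a,\qquad c^{M-3-\ell}aa, \]
and enter the next column at heights $z-\ell,\ z-\ell-2,\ z-\ell-1$. Number the three heights $0,1,2$ from the bottom. A single column adds~$1$ to the number of each path, and a pair adds~$2$, modulo~$3$. Since $3\nmid g$, we obtain a hamiltonian cycle whenever the sum of the parameters~$\ell$ is congruent to $\tau-g$ modulo~$M$.

Use columns $0,1$ as a pair with $5\le\ell\le M-3$, use columns $3,4$ as another pair, and let all other columns be single. Since $M\ge15$, the congruence can be satisfied. Translate so that the paths enter column~$0$ at heights $0,1,2$. The resulting cycle~$C$ contains the subpath $u_0,u_1,\dots,u_{10}$, where $u_{2i}=(0,-i)$ and $u_{2i+1}=(1,-i)$. It also contains a subpath~$Q$ of $c$-arcs in column~$-1$, from height~$3$ to height~$M$, and a subpath $Q'$ of $c$-arcs in column~$2$, from height $-\ell$ to height $M-\ell-3$.

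By Example~\ref{short}(2), the subpath $u_i,\dots,u_{i+4}$ is the span of a short switch $T_i$ for $i\in\{0,1,5,6\}$. The third arcs of $T_0$ and~$T_6$ start at $(-1,-2)$ and $(-1,-5)$, so they are on~$Q$. The third arcs of $T_1$ and~$T_5$ start at $(2,-1)$ and $(2,-3)$, so they are on~$Q'$. Follow $C$ onward from~$u_{10}$. If it reaches $Q$ before~$Q'$, then $T_0$ and $T_5$ cross. Otherwise, $T_1$ and $T_6$ cross. In either case, Lemma~\ref{lift} applies.
\end{proof}

\begin{cor}\label{triple}
If $G$ is cyclic and $|S|=3$, then $\cayd(G;S)$ is hamiltonian.
\end{cor}

\begin{proof}
We may assume that no single element of~$S$ generates~$G$. By Proposition~\ref{loop}, we may assume that no element of~$S$ is a multiple of another. By Proposition~\ref{generic}, we may then assume that each $s\in S$ has $I^+(s)>1$ or $I^-(s)>1$. By Proposition~\ref{plus}, we may also assume $I^+(a)=1$, so $I^-(a)>1$. If $I^+(c)>1$, then Proposition~\ref{minus} applies. Otherwise $I^-(c)>1$, and it applies after interchanging $b$ and~$c$.
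\end{proof}

\section{More than three generators}\label{more}

A route system for a quotient can be extended by running along the cosets of one more generator.

\begin{lem}\label{snake}
Let $K$ be a subgroup of~$G$, and let $d\in S$ have order $p\ge3$ in $G/K$. Let $U_0,U_1$ be a route system of length~$L$ for $G/(K+\langle d\rangle)$ that does not use the letter~$d$. Let $t_1<\dots<t_r$ be times in $[1,L-1]$, no two consecutive, at which $U_0$ and $U_1$ agree, and let $\delta_1,\dots,\delta_r\in[0,p-1]$.
\begin{itemize}
\item For $j=0,1$, construct $V_j$ by inserting $d^{p-1}$ after each prefix of~$U_j$ of length less than~$L$, but only $d^{p-1-\delta_i}$ after the prefix of length~$t_i$.
\item Construct $V_*$ from $U_0$ in the same way, with $t_i-1$ in place of~$t_i$.
\end{itemize}
There is a residue class modulo~$p$, depending only on~$U_0$, such that if $\sum_i\delta_i$ is in this class, then $V_0,V_1,V_*$ is a route system of length $pL-\sum_i\delta_i$ for $G/K$.
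\end{lem}

\begin{proof}
The three words are rearrangements of each other. The sum of the letters of~$U_0$ is a multiple of~$d$ modulo~$K$, so the sum of the letters of~$V_0$ is in~$K$ for exactly one residue of $\sum_i\delta_i$.

For $0\le t<L$, let $N_t=t(p-1)-\sum_{t_i\le t}\delta_i$. Consider the prefixes of the new words that contain exactly $t$ letters other than~$d$. In each of them, the number of occurrences of~$d$ is in $[N_t,N_t+p-1]$. If $t$ is not one of the~$t_i$, then all $p$ values occur in both $V_0$ and~$V_1$. If $t=t_i$, then all $p$ values occur in~$V_*$, and $U_0$ agrees with~$U_1$ at this time. These $p$ values give distinct multiples of~$d$ modulo~$K$. So conditions (2) and~(3) of Definition~\ref{RouteDefn} follow from the same conditions for $U_0,U_1$.
\end{proof}

\begin{lem}\label{four}
Assume $G$ is cyclic, $S$ is a minimal generating set with $|S|\ge4$, and $c,d\in S$ are distinct. If $|S|\ge5$, also assume that $\cayd(G/\langle c,d\rangle;S\smallsetminus\{c,d\})$ is hamiltonian. Then $\cayd(G;S)$ is hamiltonian.
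\end{lem}

\begin{proof}
Let $T=G/\langle c,d\rangle$, so $S\smallsetminus\{c,d\}$ is a minimal generating set of~$T$. We first find a route system $U_0,U_1$ of some length~$L$ for~$T$, in the letters $S\smallsetminus\{c,d\}$, and a number $t_1$ with $1\le t_1\le L-5$, such that $U_0$ and $U_1$ agree at all times from $t_1-1$ onward.

\Case{I}{Assume $|S|\ge5$.}
Let $U_0=U_1$ be the list of labels of a hamiltonian cycle, and let $t_1=2$. This is permissible because $L=|T|\ge27$.

\Case{II}{Assume $S=\{a,b,c,d\}$.}
In~$T$, let $p_0$ be the order of~$b$, and let $h$ be the index of $\langle b\rangle$. The index of $\langle a\rangle$ divides $p_0$, is at least~$3$, and is prime to~$h$, because $T$ is cyclic and $\{a,b\}$ is a minimal generating set. So $h,p_0\ge3$, and one of them is at least~$5$.

The word $a^h$ is a route system for $T/\langle b\rangle$. Applying Lemma~\ref{snake} with the letter~$b$ and the single time~$1$ gives the route system
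\[ U_0=b^{p_0-1}a\,b^{p_0-1-\delta}a\,(b^{p_0-1}a)^{h-2},\qquad
U_1=b^{p_0-1-\delta}a\,b^{p_0-1}a\,(b^{p_0-1}a)^{h-2} \]
for~$T$, for a suitable $\delta\in[0,p_0-1]$. These words agree at all times from~$p_0$ onward, and $L=hp_0-\delta\ge p_0+6$. So we may let $t_1=p_0+1$.

\medskip
In either case, now apply Lemma~\ref{snake} with $K=\langle c\rangle$, the letter~$d$, and the times $t_1,t_1+2,t_1+4$. The order $p$ of~$d$ in $G/K$ is odd and at least~$3$. With $\delta_1\ge1$, the sum $\delta_1+\delta_2+\delta_3$ can be any integer in $[1,3p-3]$, and this interval contains $[1,2p]$. So we can give the sum the required residue modulo~$p$, and also make $pL-\sum_i\delta_i$ odd.

Let $Wds'$ be the prefix of~$V_0$ that ends with the $t_1$th letter $s'$ of~$U_0$. Since $\delta_1\ge1$, the word $V_*$ has a prefix that is a rearrangement of~$Ws'$. Since $U_1$ agrees with $U_0$ at times $t_1-1$ and~$t_1$, the word $V_1$ has prefixes that are rearrangements of $W$, $Wd$, and $Wds'$. So Lemma~\ref{routes} applies to $(W_0,W_1,W_2)=(V_0,V_*,V_1)$.
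\end{proof}

\begin{thm}\label{main}
Every connected circulant digraph of odd order and outdegree at least three has a hamiltonian cycle.
\end{thm}

\begin{proof}
Write the digraph as $\cayd(G;S)$, and use induction on~$|G|$. If some $3$-element subset of~$S$ generates~$G$, then Corollary~\ref{triple} provides a hamiltonian cycle. Otherwise, after discarding generators, we may assume that $S$ is a minimal generating set with $|S|\ge4$. Choose distinct $c,d\in S$. By minimality, the other elements of~$S$ have distinct, nonzero images in $G/\langle c,d\rangle$. So, if $|S|\ge5$, then $\cayd(G/\langle c,d\rangle;S\smallsetminus\{c,d\})$ is hamiltonian by induction. Therefore Lemma~\ref{four} applies.
\end{proof}

\end{document}
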